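\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{cite}
\usepackage[T1]{fontenc}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mydef}[theorem]{Definition}

\begin{document}

\title[Double recurrence sequences as good universal weights]{A short proof that double recurrence sequences are good universal weights in norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Assani and Moore. If $f_1,f_2$ are bounded functions on a system $(X,\mathcal F,\mu,T)$, then for $\mu$-a.e.\ $x$ the averages
\[ \frac1N\sum_{n=1}^N f_1(T^{an}x)f_2(T^{bn}x)\prod_{i=1}^k g_i\circ S^{in} \]
converge in $L^2(\nu)$ for all $a$, $b$, $k$, all systems $(Y,\mathcal G,\nu,S)$ and all bounded $g_1,\dots,g_k$. The only convergence theorem of ergodic theory that we assume is Bourgain's double recurrence theorem, which is the special case $g_1=\dots=g_k=1$. The proof is an induction on $k$, and it uses no nilmanifolds, uniformity seminorms, Wiener--Wintner theorem or van der Corput lemma. It also covers commuting transformations.
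\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

\subsubsection{Good universal weights}
A weight is universal if it gives convergent averages on all systems at once. It will be useful to keep track of the number of terms in the averages.

\begin{mydef}\label{good}
Let $k\ge0$. A bounded sequence $(u(n))_{n\ge1}$ is \textbf{$k$-good} if, for every probability space $(Y,\mathcal G,\nu)$, all commuting measure-preserving transformations $S_1,\dots,S_k$ of it, and all $g_1,\dots,g_k\in L^\infty(\nu)$, the averages
\begin{equation}\label{weighted}
\frac1N\sum_{n=1}^N u(n)\prod_{i=1}^k g_i\circ S_i^n
\end{equation}
converge in $L^2(\nu)$.
\end{mydef}

Thus a sequence is $0$-good when its Ces\`aro averages converge. The averages \eqref{weighted} are uniformly bounded, so it makes no difference whether we ask for convergence in $L^2(\nu)$ or in $L^1(\nu)$.

\subsubsection{History of the problem}
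For $u=1$ and $S_i=S^i$, the averages \eqref{weighted} are those of Furstenberg \cite{Fu}. Their convergence was proved by Host and Kra \cite{HK05} and by Ziegler \cite{Zi}, and Tao \cite{Tao} treated commuting transformations. Weights read off the orbit of a second system are the subject of return times theorems, which are surveyed in \cite{AP}. Host and Kra \cite{HK09} showed that $f(T^nx)$ is, for almost every $x$, a good weight for the Furstenberg averages in norm. The weights in this paper come from the following theorem.

\begin{theorem}[Bourgain's double recurrence theorem \cite{Bo}]\label{bourgain}
Let $(X,\mathcal F,\mu,T)$ be an invertible probability measure-preserving system, let $f_1,f_2\in L^\infty(\mu)$, and let $a,b\in\ZZ$. Then the averages $\frac1N\sum_{n=1}^N f_1(T^{an}x)f_2(T^{bn}x)$ converge for $\mu$-a.e.\ $x\in X$.
\end{theorem}

Ergodicity is not assumed here, since the general case follows from the ergodic one by ergodic decomposition. When $a=b$ or $ab=0$, the statement reduces to Birkhoff's theorem.

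\subsubsection{Earlier proofs for double recurrence weights}
In 2015, Assani and Moore \cite{AM} proved that the sequences in Theorem \ref{bourgain} are good universal weights for the Furstenberg averages in norm. They split $f_1,f_2$ and the $g_i$ along Host--Kra--Ziegler factors. The uniform parts are handled by van der Corput's lemma and the Wiener--Wintner estimate of Assani, Duncan and Moore \cite{ADM}. The structured parts are handled by the structure theorem of \cite{HK05} and Leibman's convergence theorem on nilmanifolds \cite{Le}.

A second route goes through the nilsequence Wiener--Wintner theorem for double recurrence, due to Zorin-Kranich \cite{ZKnil} and Assani \cite{As}, and the nilsequence criterion for good weights \cite{HK09,Chu}. The note \cite{ZKnil} is brief, but it rests on the structure theorem and on the analysis on nilmanifolds in \cite{EZK}. Assani and Moore \cite{AMcomm} also obtained the result for commuting transformations, using a nilsequence criterion of Frantzikinakis and Host \cite{FH}. Each of these proofs needs the structure theorem in addition to Theorem \ref{bourgain}.

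\subsection{The main theorem}
We deduce the following from Theorem \ref{bourgain} by measure theory and elementary Hilbert space arguments. The case $S_i=S^i$ is the main theorem of \cite{AM}, and the general case contains that of \cite{AMcomm}.

\begin{theorem}[The main result]\label{main}
Let $(X,\mathcal F,\mu,T)$ be an invertible probability measure-preserving system, and let $f_1,f_2\in L^\infty(\mu)$. There is a set $X_{f_1,f_2}\subset X$ of full measure with the following property. For all $x\in X_{f_1,f_2}$, $a,b\in\ZZ$ and $k\ge1$, every probability space $(Y,\mathcal G,\nu)$ with commuting measure-preserving transformations $S_1,\dots,S_k$, and all $g_1,\dots,g_k\in L^\infty(\nu)$, the averages
\[ \frac1N\sum_{n=1}^N f_1(T^{an}x)f_2(T^{bn}x)\prod_{i=1}^k g_i\circ S_i^n \]
converge in $L^2(\nu)$.
\end{theorem}

Taking every $g_i=1$ gives back Theorem \ref{bourgain}, so any proof has to use or reprove that theorem. We do not assume the norm convergence of the unweighted averages. Invertibility of $T$ serves only to give meaning to negative $a$ and $b$; see Remark (1) at the end.

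By multilinearity we may take all functions to be real-valued and, where convenient, bounded by $1$. ``Almost every'' always means ``on a measurable set of full measure''. A system is \emph{regular} if it consists of a compact metric space, a Borel probability measure, and one or several commuting measure-preserving homeomorphisms. A point $z_0$ of a compact metric space $Z$ is \emph{generic} for a probability measure $\rho$, under a continuous map $R\colon Z\to Z$, if $\frac1N\sum_{m=1}^N\delta_{R^mz_0}\to\rho$ in the weak$^*$ topology.

The obstacle in Theorem \ref{main} is that one null set must serve uncountably many systems $Y$. Part (a) of the next theorem removes one term from the averages, under a hypothesis that concerns only the weight. Part (b) provides a single system on which this hypothesis can be checked.

\begin{theorem}\label{steps}
The following two statements hold.
\begin{enumerate}
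\item[(a)] Let $R$ be a continuous map of a compact metric space $Z$ to itself, let $z_0$ be generic for $\rho$, and let $\phi\in C(Z)$. Write $w_z(n)=\phi(R^nz)$, and let $k\ge1$. If the product $w_{z_0}w_z$ is $(k-1)$-good for $\rho$-a.e.\ $z\in Z$, then $w_{z_0}$ is $k$-good.
\item[(b)] Let $(X,\mu,T)$ be a regular system, and let $a,b\in\ZZ$. For $\mu$-a.e.\ $x$, the point $(x,x)$ is generic under $T^a\times T^b$ for a measure $\lambda_x$ on $X^2$. The map $x\mapsto\lambda_x$ is measurable, and the measure
\[ \lambda=\int_X\delta_x\times\lambda_x\,d\mu(x) \]
on $X^3$ is invariant under $\tilde T=T\times T\times T$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof that Theorem \ref{steps} implies Theorem \ref{main}]
There are countably many triples $(a,b,k)$, so we may treat each one separately. The map $x\mapsto(f_1(T^nx),f_2(T^nx))_{n\in\ZZ}$ is a factor map onto the shift on $([-1,1]^2)^\ZZ$ with the image measure, and it turns $f_1,f_2$ into coordinate functions. It is therefore enough to fix $a,b$ and prove the following for all $k\ge0$.
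\begin{quote}
$P(k)$: For every regular system $(X,\mu,T)$ and all $f_1,f_2\in C(X)$, the sequence $f_1(T^{an}x)f_2(T^{bn}x)$ is $k$-good for $\mu$-a.e.\ $x$.
\end{quote}
Theorem \ref{bourgain} gives $P(0)$. Assume $P(k-1)$, and let $(X,\mu,T)$ and $f_1,f_2$ be as in $P(k)$. In the notation of (a), put
\[ Z=X^2,\qquad R=T^a\times T^b,\qquad \phi(x_1,x_2)=f_1(x_1)f_2(x_2), \]
so that the sequence in $P(k)$ is $w_{(x,x)}$. By (b), the system $(X^3,\lambda,\tilde T)$ is regular. Define continuous functions on it by
\[ \tilde f_1(x,x_1,x_2)=f_1(x)f_1(x_1),\qquad \tilde f_2(x,x_1,x_2)=f_2(x)f_2(x_2). \]
For $x\in X$ and $z=(x_1,x_2)\in Z$ we have
\[ \tilde f_1\big(\tilde T^{an}(x,z)\big)\,\tilde f_2\big(\tilde T^{bn}(x,z)\big)=w_{(x,x)}(n)\,w_z(n). \]
Hence $P(k-1)$, applied to $(X^3,\lambda,\tilde T)$, yields a Borel set $E\subset X^3$ with $\lambda(E)=1$ such that $w_{(x,x)}w_z$ is $(k-1)$-good whenever $(x,z)\in E$. By the definition of $\lambda$, we have $\lambda_x\{z:(x,z)\in E\}=1$ for $\mu$-a.e.\ $x$. For these $x$, part (a) with $z_0=(x,x)$ and $\rho=\lambda_x$ shows that $w_{(x,x)}$ is $k$-good. This proves $P(k)$.
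\end{proof}

The argument combines two earlier ideas. The proof of (a) is a weighted form of Walsh's induction \cite{Wa}, carried out with couplings and an orthogonal decomposition as in Austin \cite{Au}. The joining $\lambda$ goes back to Furstenberg \cite{Fu}, and the closest precedent for our use of it is Zorin-Kranich's double return times theorem \cite{ZKdrt}. He applies Theorem \ref{bourgain} to the same functions $\tilde f_1,\tilde f_2$ on the same joining, in order to verify the orthogonality criterion of Bourgain, Furstenberg, Katznelson and Ornstein \cite{BFKO}. That criterion asks that the averages of $w_{z_0}w_z$ tend to zero, so the structured parts of $f_1,f_2$ must first be removed and treated with nilsequences. Our contribution is the criterion (a), which asks only for convergence, and the induction that it permits. As a result, $f_1$ and $f_2$ are never decomposed.

\subsection{Organization of the paper}
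Part (a) of Theorem \ref{steps} is proved in \S\ref{criterion}, and part (b) in \S\ref{joining}. The two sections are independent of each other. We close with some remarks on the scope of the method.

\section{Removing one term from the averages (Proof of (a) of Theorem \ref{steps})}\label{criterion}

We view the averages as operators $A_N$ acting on the last function $g_k$. If $A_N\psi$ does not tend to zero, then $\psi$ correlates with a weak limit $D$ of functions of the form $A_N^*F$. We show that the convergence of $A_MD$ is governed by averages with $k-1$ terms and weights $w_{z_0}w_z$. So a function orthogonal to all functions with convergent averages has convergent averages itself, and must vanish.

We may assume that $(Y,\nu,S_1,\dots,S_k)$ is regular and that $g_1,\dots,g_k$ are continuous. Indeed, whether the averages \eqref{weighted} are Cauchy in $L^1(\nu)$ depends only on the law of the stationary process
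\[ \big((g_1,\dots,g_k)\circ S_1^{n_1}\cdots S_k^{n_k}\big)_{n_1,\dots,n_k\ge0}. \]
By Kolmogorov's extension theorem, this law extends to a shift-invariant measure on $([-1,1]^k)^{\ZZ^k}$. We can then replace the $S_i$ by the shifts and the $g_i$ by the coordinate functions at the origin. We also assume that $|\phi|\le1$.

Put
\[ G_n=w_{z_0}(n)\prod_{i=1}^{k-1}g_i\circ S_i^n,\qquad A_Ng=\frac1N\sum_{n=1}^N G_n\cdot(g\circ S_k^n)\quad\text{for } g\in L^2(\nu). \]
We must show that $A_Ng_k$ converges in $L^1(\nu)$. Since $|G_n|\le1$, each $A_N$ is a contraction of $L^2(\nu)$. Its adjoint is
\[ A_N^*F=\frac1N\sum_{m=1}^N(G_mF)\circ S_k^{-m}. \]

\subsection{The averages with $k-1$ terms}
Define continuous functions on $Z\times Y^k$ by
\[ C_M(z,y,y_1,\dots,y_{k-1})=\frac1M\sum_{n=1}^M w_{z_0}(n)\,w_z(n)\prod_{i=1}^{k-1}g_i(S_i^ny)\,g_i(S_i^ny_i). \]
Define also maps $\pi_m\colon Y\to Z\times Y^k$ and probability measures $\theta_N$ on $Z\times Y^k$ by
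\[ \pi_m(y)=\big(R^mz_0,\ y,\ S_1^mS_k^{-m}y,\ \dots,\ S_{k-1}^mS_k^{-m}y\big),\qquad \theta_N=\frac1N\sum_{m=1}^N(\pi_m)_*\nu. \]

\begin{lemma}\label{estimate}
If $F$ is measurable and $|F|\le1$, then for all $M,M',N\ge1$,
\[ \norm{(A_M-A_{M'})A_N^*F}_{L^1(\nu)}\le\int|C_M-C_{M'}|\,d\theta_N+\frac{2(M+M')}{N}. \]
\end{lemma}

\begin{proof}
For $n\ge1$, shifting the index of summation by $n$ gives
\[ (A_N^*F)\circ S_k^n=\frac1N\sum_{m=1-n}^{N-n}(G_{n+m}F)\circ S_k^{-m}. \]
Changing the range of summation to $1\le m\le N$ alters the right-hand side by at most $2n/N$ at each point. We multiply by $G_n$ and average over $1\le n\le M$ to obtain
\[ \left|A_MA_N^*F-\frac1N\sum_{m=1}^N(F\circ S_k^{-m})\cdot\frac1M\sum_{n=1}^M G_n\cdot(G_{n+m}\circ S_k^{-m})\right|\le\frac{2M}{N}. \]
Since $w_{z_0}(n+m)=w_{R^mz_0}(n)$, we have
\[ G_n(y)\,G_{n+m}(S_k^{-m}y)=w_{z_0}(n)\,w_{R^mz_0}(n)\prod_{i=1}^{k-1}g_i(S_i^ny)\,g_i\big(S_i^n(S_i^mS_k^{-m}y)\big), \]
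so the inner average over $n$ is exactly $C_M\circ\pi_m$. Comparing with the same inequality for $M'$ and using $|F|\le1$, we get
\[ \big|(A_M-A_{M'})A_N^*F\big|\le\frac1N\sum_{m=1}^N|C_M-C_{M'}|\circ\pi_m+\frac{2(M+M')}{N}. \]
It remains to integrate with respect to $\nu$.
\end{proof}

The hypothesis of (a) enters only in the next lemma.

\begin{lemma}\label{cauchy}
If $\theta$ is the weak$^*$ limit of a subsequence of $(\theta_N)$, then $(C_M)$ is a Cauchy sequence in $L^1(\theta)$.
\end{lemma}

\begin{proof}
The marginal of $\theta_N$ on $Z$ is $\frac1N\sum_{m=1}^N\delta_{R^mz_0}$, so the marginal of $\theta$ is $\rho$. We disintegrate
\[ \theta=\int_Z\delta_z\times\theta_z\,d\rho(z), \]
where the $\theta_z$ are probability measures on $Y^k$. For $1\le i\le k-1$, let $\tilde S_i=S_i\times\dots\times S_i$ act on $Y^k$. Since $S_1,\dots,S_k$ commute, $(\mathrm{id}\times\tilde S_i)\circ\pi_m=\pi_m\circ S_i$. Thus the homeomorphism $\mathrm{id}\times\tilde S_i$ preserves every $\theta_N$, and hence preserves $\theta$. By uniqueness of the disintegration, the commuting maps $\tilde S_1,\dots,\tilde S_{k-1}$ preserve $\theta_z$ for $\rho$-a.e.\ $z$.

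With $\tilde g_i(y,y_1,\dots,y_{k-1})=g_i(y)g_i(y_i)$, we have
\[ C_M(z,\cdot)=\frac1M\sum_{n=1}^M w_{z_0}(n)\,w_z(n)\prod_{i=1}^{k-1}\tilde g_i\circ\tilde S_i^n. \]
For $\rho$-a.e.\ $z$ the weight here is $(k-1)$-good, so these averages converge in $L^1(\theta_z)$. The measurable functions
\[ \varepsilon_L(z)=\sup_{M,M'\ge L}\int|C_M(z,\cdot)-C_{M'}(z,\cdot)|\,d\theta_z \]
therefore tend to $0$ almost everywhere as $L\to\infty$, and they are bounded by $2$. By dominated convergence,
\[ \sup_{M,M'\ge L}\int|C_M-C_{M'}|\,d\theta\le\int\varepsilon_L\,d\rho\longrightarrow0. \qedhere \]
\end{proof}

\subsection{The orthogonality argument}

\begin{proof}[Proof of (a) of Theorem \ref{steps}]
Let
\[ V=\{g\in L^2(\nu): A_Ng\text{ converges in }L^1(\nu)\}. \]
This is a closed subspace of $L^2(\nu)$, because $\norm{A_Ng}_{L^1(\nu)}\le\norm{g}_{L^2(\nu)}$ for all $N$. Let $\psi\in V^\perp$, and put $D_N=A_N^*(\sgn A_N\psi)$. Then
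\[ |D_N|\le1\qquad\text{and}\qquad\langle\psi,D_N\rangle=\norm{A_N\psi}_{L^1(\nu)}. \]
Choose a subsequence along which $\norm{A_N\psi}_{L^1(\nu)}$ tends to its upper limit, $D_N$ tends weakly in $L^2(\nu)$ to some $D$, and $\theta_N$ tends weak$^*$ to some $\theta$.

Fix $M$ and $M'$. Along the subsequence, $(A_M-A_{M'})D_N$ tends weakly to $(A_M-A_{M'})D$. The $L^1$ norm of a weak limit is at most the lower limit of the $L^1$ norms, as one sees by pairing with the sign of the limit. Since $|C_M-C_{M'}|$ is continuous, Lemma \ref{estimate} gives
\[ \norm{A_MD-A_{M'}D}_{L^1(\nu)}\le\int|C_M-C_{M'}|\,d\theta. \]
By Lemma \ref{cauchy}, it follows that $D\in V$. Consequently
\[ \limsup_{N\to\infty}\norm{A_N\psi}_{L^1(\nu)}=\langle\psi,D\rangle=0. \]
So $\psi$ belongs to $V$ as well as to $V^\perp$, and $\psi=0$. We conclude that $V=L^2(\nu)$, and in particular $g_k\in V$.
\end{proof}

\section{The joining of three copies of $X$ (Proof of (b) of Theorem \ref{steps})}\label{joining}

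The measures $\lambda_x$ are supplied by Theorem \ref{bourgain}. We need no formula for them, only their behavior under $T$.

\begin{proof}[Proof of (b) of Theorem \ref{steps}]
Put
\[ \lambda_{x,N}=\frac1N\sum_{n=1}^N\delta_{(T^{an}x,\,T^{bn}x)}. \]
As $h_1,h_2$ range over a countable dense subset of $C(X)$, the functions $h_1\otimes h_2$ span a dense subspace of $C(X^2)$. Hence $\lambda_{x,N}$ converges weak$^*$ if and only if each of the countably many sequences $\int h_1\otimes h_2\,d\lambda_{x,N}$ converges. The set $X_0$ of such $x$ is Borel, and $\mu(X_0)=1$ by Theorem \ref{bourgain}. On $X_0$ the limit $\lambda_x$ is a Borel function of $x$, being a pointwise limit of continuous ones.

We have $\lambda_{Tx,N}=(T\times T)_*\lambda_{x,N}$, and $T\times T$ is a homeomorphism. Therefore $TX_0=X_0$ and $\lambda_{Tx}=(T\times T)_*\lambda_x$ for $x\in X_0$. Since $T$ preserves $\mu$,
\[ \tilde T_*\lambda=\int\delta_{Tx}\times(T\times T)_*\lambda_x\,d\mu(x)=\int\delta_{Tx}\times\lambda_{Tx}\,d\mu(x)=\lambda. \qedhere \]
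\end{proof}

\section*{Remarks}
\begin{enumerate}
\item Theorem \ref{main} also holds for non-invertible $T$, with $a,b\ge0$. Extend the law of $(f_1\circ T^n,f_2\circ T^n)_{n\ge0}$ to the two-sided shift, apply the theorem there, and choose a $\sigma$-compact set of full measure inside the resulting set. Its projection to the one-sided sequence space is Borel and has full measure. Since the weights depend only on the coordinates $n\ge0$, the preimage of this projection in $X$ has the required property.

\item The case $k=1$, applied to the rotations of the circle, gives the convergence of $\frac1N\sum_{n=1}^N f_1(T^{an}x)f_2(T^{bn}x)e^{2\pi int}$ for all real $t$, off a single null set. So the convergence statement of \cite{ADM} is a consequence of our argument. We do not recover the uniform estimate of that paper, or the characteristic factors identified in \cite{AM}.

\item The number of factors in the weight matters only through Theorem \ref{bourgain}. Fix integers $a_1,\dots,a_\ell$, and suppose that the averages of $\prod_{j=1}^\ell f_j(T^{a_jn}x)$ converge almost everywhere for all regular systems and all continuous $f_j$. The same proof, with $Z=X^\ell$ and a joining on $X^{\ell+1}$, shows that these sequences are almost everywhere $k$-good for every $k$. For $\ell=1$ this derives the theorem of Host and Kra on the weights $f(T^nx)$ from Birkhoff's theorem. For $\ell=0$ it is the Walsh--Austin proof of Tao's theorem. The conditional result in \cite{ZKnil} is not subsumed, since it assumes pointwise convergence only on the given system, whereas we need it on iterated self-joinings too.
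\end{enumerate}

\end{document}
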